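\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm,bbm,a4wide,enumitem,hyperref}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}[1]{\mathbbm{1}_{\{#1\}}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\bm r}
\newcommand{\mm}{\bm m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\setenumerate{label={\normalfont(\roman*)}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Limit laws for triangle counts in uniform random graphs\\ with arbitrary integrable degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

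\begin{abstract}
We find the variance and the limit laws of the number of triangles in a uniform simple graph with given degrees. We assume only that the degrees are uniformly integrable and that an explicit variance parameter diverges. No power law is needed. The centered count behaves like a Gaussian variable plus a weighted sum of independent Bernoulli variables. This yields a necessary and sufficient condition for asymptotic normality, and the condition can fail. For power-law degrees with any exponent $\tau\in(2,3)$, we compute the leading term of the variance in closed form and prove a local limit theorem.
\end{abstract}

\section{Introduction}
The number of triangles is the basic measure of clustering in a network. To judge whether an observed count is unusual, one compares it with the count in a uniformly chosen simple graph with the same degrees. Such a comparison requires the distribution of the count as well as its typical value. We study this distribution for degree sequences whose mean is bounded but whose variance may diverge.

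For bounded degrees, the triangle count is asymptotically Poisson~\cite{Bol,Wor}. For random regular graphs of growing degree, asymptotic normality has been proved in wide ranges~\cite{GW08,Gao,SS}. When the second moment of the degrees is bounded, limit laws can often be transferred from the configuration model~\cite{Jan}. That transfer is not available when the second moment diverges.

The closest earlier result is due to Gao, van der Hofstad, Southwell and Stegehuis~\cite[Theorem~1]{GHSS}. For power-law degrees with exponent $\tau\in(2,3)$, they proved that the number of triangles divided by $n^{3(3-\tau)/2}$ converges in probability to an explicit constant. Stegehuis~\cite{Ste} then treated other subgraphs. The underlying estimates for connection probabilities were extended to more general degrees by Gao and Ohapkin~\cite{GO} and by Larkin, McKay and Tian~\cite{LMT}. These estimates lead to laws of large numbers, but their errors are in general too large to identify the variance. Related results include limit theorems for clustering in erased configuration models and rank-1 random graphs~\cite{HHLS}, and a central limit theorem for triangles in the sparse $\beta$-model, where edges are independent~\cite{ZFH}.

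In this paper we strengthen the theorem of~\cite{GHSS} in two ways. First, we remove the power-law hypothesis and determine the variance and all limit laws for uniformly integrable degrees, whenever the predicted variance diverges. Second, under the hypothesis of~\cite{GHSS}, we find the asymptotic probability that the count equals any given integer in the central range.

We split the graph into a core of high-degree vertices and a remainder. The main estimate bounds how much one edge changes the conditional probability of another. We derive it from a contracting recursion for ratios of graph counts, a strategy introduced with different recursions by Liebenau and Wormald~\cite{LW}. The estimate yields a Poincar\'e inequality for the core, to which we apply the Stein--Tikhomirov method (used in~\cite{Rol} for triangles in Erd\H{o}s--R\'enyi graphs). The remaining triangles are handled by a variant of the high factorial moment method of Z.~Gao and Wormald~\cite{GW04}. The local limit theorem follows the Fourier approach that Gilmer and Kopparty~\cite{GK} and Berkowitz~\cite{Ber} developed for independent edges. In particular, the Taylor expansion and decoupling steps are adapted from~\cite{Ber}.

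\paragraph{Notation.}
Limits are taken as $n\to\infty$. We write $f\lesssim g$ for $f=O(g)$, and $f\sim g$ for $f/g\to1$. Error terms are uniform in the vertices and conditioning events involved. The letters $e,f,g$ usually denote pairs of distinct vertices, and $\alpha$ a triple. For integer vectors, $|\br|=\sum_ur_u$ and $(\br)_{\mm}=\prod_ur_u(r_u-1)\cdots(r_u-m_u+1)$, and $\bm1_u$ is the $u$th unit vector. Finally, $\cN$ is a standard normal variable and $d_{\rm W}$ is the Wasserstein-1 distance between laws.

\subsection{Uniform random graphs}
For each $n$, let $\bm d=(d_1,\dots,d_n)$ be a sequence of positive integers that is the degree sequence of some simple graph. Let $G=G_n$ be uniform among these graphs, and let $T=T(G_n)$ be its number of triangles. Put $L=\sum_ud_u$, $d_{\max}=\max_ud_u$ and $F_n(j)=n^{-1}\sum_u\ind{d_u\le j}$. Our first result uses the following condition.

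\begin{assumption}[Uniform integrability]\label{ass:ui}
$\displaystyle\lim_{M\to\infty}\limsup_{n\to\infty}\frac1n\sum_ud_u\ind{d_u>M}=0$.
\end{assumption}

This holds whenever $F_n$ and its mean converge to a distribution and its finite mean. For the local limit theorem we assume more.

\begin{assumption}[Power law]\label{ass:pl}
There are $\tau\in(2,3)$ and $\mu,C,C'>0$ such that $L/n\to\mu$ and
\begin{enumerate}
\item $1-F_n(j)\le C'j^{1-\tau}$ for all $n$ and all $j\ge1$;
\item $1-F_n(x\sqrt n)\sim C(x\sqrt n)^{1-\tau}$ for every fixed $x>0$.
\end{enumerate}
\end{assumption}

Assumption~\ref{ass:pl} follows from~\cite[Assumption~1]{GHSS} and implies Assumption~\ref{ass:ui}.

\subsection{Outline}
Section~\ref{sec:results} states and discusses the two theorems. Section~\ref{sec:con} contains the estimates on connection probabilities. The theorems are proved in Sections~\ref{sec:pf1} and~\ref{sec:pf2}, and Section~\ref{sec:conc} lists what remains open.

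\section{Main results}\label{sec:results}
\subsection{Variance and limit laws}
For a pair $e=uv$, define
\[
\rho_e=\frac{d_ud_v}{L},\qquad p_e=\frac{\rho_e}{1+\rho_e},\qquad b_e=p_e(1-p_e).
\]
Let $(\xi_e)$ be independent Bernoulli variables with means $p_e$, also independent of $\cN$. They are the edge indicators of the generalized random graph~\cite{BDM} with weights $\bm d$. Put
\[
\theta_\alpha=\prod_{u\in\alpha}\Big(1-\frac1{d_u}\Big)\prod_{e\subset\alpha}p_e,\qquad
\kappa_\alpha=\PP\Big(\sum_{e\subset\alpha}\xi_e\le1\Big),\qquad
c_e=\frac1{p_e}\sum_{\alpha\supset e}\theta_\alpha,\qquad
\gamma_n^2=\sum_\alpha\theta_\alpha\kappa_\alpha .
\]
Here $\theta_\alpha$ approximates the probability that $\alpha$ is a triangle, and $c_e$ approximates the mean number of triangles on the edge $e$ when it is present. We compare $T$ with
\begin{equation}
Y_n=\gamma_n\cN+\sum_ec_e(\xi_e-p_e),\qquad\text{which has variance}\qquad\sigma_n^2=\gamma_n^2+\sum_eb_ec_e^2 .
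\end{equation}

\begin{theorem}[Limit laws]\label{thm:main}
Suppose that Assumption~\ref{ass:ui} holds and that $\sigma_n\to\infty$. Then:
\begin{enumerate}
\item $\E T\sim\sum_\alpha\theta_\alpha$ and $\Var T\sim\sigma_n^2$;
\item $d_{\rm W}\big((T-\E T)/\sigma_n,\,Y_n/\sigma_n\big)\to0$;
\item $(T-\E T)/\sqrt{\Var T}$ converges in distribution to $\cN$ if and only if
\begin{equation}\label{eq:lind}
\sum_{e:\,c_e>a\sigma_n}b_ec_e^2=o(\sigma_n^2)\qquad\text{for every }a>0.
\end{equation}
\end{enumerate}
\end{theorem}

\emph{Range of the theorem.}
Suppose that a positive proportion of the degrees are at least $2$. Then $\Theta(n)$ vertices have degree in some fixed interval $[2,M]$. The triples containing two such vertices give $\gamma_n^2\gtrsim n^{-1}\sum_ud_u^2$. So $\sigma_n\to\infty$ whenever the second moment diverges. In particular, the theorem applies almost surely, conditionally on the degrees, to i.i.d.\ degrees from \emph{any} law with finite mean and infinite variance (with the usual parity correction).

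Uniform integrability cannot be weakened to a bounded mean. For odd $n$ and $\bm d=(n-1,2,\dots,2)$, every realization has $(n-1)/2$ triangles, whereas $\gamma_n^2\gtrsim n$.

\medskip
\emph{Normal and non-normal limits.}
Suppose that Assumption~\ref{ass:ui} holds, $d_{\max}=O(\sqrt n)$ and $\nu=\sum_ud_u^2/L\to\infty$. Then $c_e\lesssim\nu$ and $\gamma_n^2\gtrsim\nu^3$, so~\eqref{eq:lind} holds. This covers the boundary exponent $\tau=3$.

For a non-normal limit, let $k\to\infty$ with $k$ even and $k\le\log n$. Give $k$ vertices degree $\lfloor k\sqrt{2n}\rfloor$ and all others degree $2$. Each of the $\binom k2$ pairs of hubs has $1-p_e\sim k^{-2}$ and $c_e\sim k^2$. Moreover, $\gamma_n^2\sim k^4/2$ and $\sigma_n^2\sim k^4$. Therefore
\[
\frac{T-\E T}{\sqrt{\Var T}}\ \stackrel{d}{\longrightarrow}\ \frac{\cN}{\sqrt2}+\frac12-\mathrm{Poisson}\Big(\frac12\Big),
\]
with independent terms. The Poisson variable counts the missing edges between hubs. This sequence satisfies Assumption~\ref{ass:pl}(i) for every $\tau<3$, so a power-law upper bound alone does not imply normality.

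\subsection{Local limit theorem}
Under a power law we obtain the probabilities of individual values.

\begin{theorem}[Local limit theorem]\label{thm:llt}
Under Assumption~\ref{ass:pl}, $\Var T\sim\sigma_n^2\sim Vn^{6-2\tau}$, where
\begin{equation}
V=\frac12\big(C(\tau-1)\big)^4\mu^{2-2\tau}\frac{\pi^2}{\sin^2(\pi\tau)}\big(1-\pi(\tau-2)\cot(\pi\tau)\big)>0 .
\end{equation}
Furthermore,
\begin{equation}\label{eq:llt}
\sup_{k\in\mathbb Z}\left|\sigma_n\PP(T=k)-\frac1{\sqrt{2\pi}}\exp\Big(-\frac{(k-\E T)^2}{2\sigma_n^2}\Big)\right|\to0 .
\end{equation}
\end{theorem}

\emph{Comparison with the law of large numbers.}
Let $N=n^{(3-\tau)/2}$, which is the order of the number of vertices of degree about $\sqrt n$. By~\cite{GHSS}, $T$ is of order $N^3$. Its fluctuations are of order $N^2$, because about $N^2$ pairs of these vertices each carry about $N$ triangles. The centering in~\eqref{eq:llt} is the exact mean, which we determine only to first order.

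\section{Connection probability estimates}\label{sec:con}
In this section and the next, the hypotheses of Theorem~\ref{thm:main} hold, $n$ is large, and we write $\sigma=\sigma_n$. Let $J$ be the sum of the $d_{\max}$ largest degrees. It bounds the total degree of the neighbors of any vertex. Assumption~\ref{ass:ui} gives $L=\Theta(n)$ and $d_{\max}\le J=o(L)$. Choose integers $K\to\infty$ so slowly that
\[
K^2=o(\sigma)\qquad\text{and}\qquad\delta:=K^3J/L\to0 .
\]
Put
\[
H=\{u:d_u>K\},\qquad \eps=\delta+\frac1K+\frac1L\sum_{u\in H}d_u\to0 .
\]
Pairs inside $H$ are \emph{core pairs}. All other pairs, and all vertices outside $H$, are \emph{light}. A light pair has $\rho_e\le Kd_{\max}/L\le\delta$. For vertex sets $\alpha,\beta$, define
\[
I(\alpha,\beta)=\frac1L+\sum_{u\in\alpha\cap\beta}\frac1{d_u}.
\]
Since $\sum_{u\in H}d_u\le\eps L$,
\begin{equation}\label{eq:Isum}
\sum_{e\text{ core}}\rho_eI(\alpha,e)\le4\eps\qquad\text{whenever }|\alpha|\le3 .
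\end{equation}

Let $X=G[H]$ be the \emph{core}, with edge indicators $X_e$. It takes values in the set $\Omega$ of graphs on $H$ in which each $u$ has degree at most $d_u$. We write $x+e$ and $x-e$ for the graph $x$ with $e$ made present and absent, respectively. Let
\[
q_e(x)=\PP(X_e=1\mid X_f=x_f\text{ for all }f\ne e).
\]
For a set $U$ of light pairs, $\PP_{x,U}$ is the law of $G$ given $X=x$ and $U\subseteq G$, and $\PP_x=\PP_{x,\varnothing}$. The \emph{residual degrees} of a graph are $\bm d$ minus its degrees. For a set $B$ of pairs, $\rho_B=\prod_{e\in B}\rho_e$.

\begin{lemma}\label{lem:key}
Every $x\in\Omega$ has positive probability. The following estimates hold whenever the conditioning events involved have positive probability.
\begin{enumerate}
\item Let $e=uv$ be a core pair, and let $\br$ be the residual degrees of $x-e$. Then
\[
\frac{q_e(x)}{1-q_e(x)}=(1+O(\eps))\frac{r_ur_v}{L}.
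\]
Adding a core pair $f\neq e$ to $x$ changes these odds by $O(\rho_eI(e,f))$.
\item Let $|U|\le L/8$, and let $\br$ be the residual degrees of $x\cup U$. Let $B$ consist of at most three light pairs outside $U$, with degree vector $\bm h$ and vertex set $\alpha$. Then
\[
\PP_{x,U}(B\subseteq G)=(1+O(\eps))\,(\br)_{\bm h}\,|\br|^{-|B|}.
\]
Adding a pair $f\notin B$ to $x$ or to $U$ changes this probability by $O(\rho_BI(\alpha,f))$.
\end{enumerate}
\end{lemma}

The displayed formulas are of the kind proved in~\cite{GHSS,GO,LMT}. The bounds on the effect of one further pair are what give access to the variance.

\subsection{Ratios of graph counts}
Let $\Gamma$ be obtained from the graph of all light pairs by deleting at most $5d_{\max}$ pairs at each vertex, and let $\Gamma(u)$ be the neighborhood of $u$. Then
\begin{equation}\label{eq:host}
\sum_{x\notin\Gamma(u)}d_x\lesssim\eps L .
\end{equation}
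Let $Z(\br)$ be $\prod_ur_u!$ times the number of subgraphs of $\Gamma$ with degrees $\br$. Call an integer vector $\br$ \emph{admissible} if $\bm0\le\br\le\bm d$ and $|\br|$ is even. For vertices $u,v$, possibly equal, put
\[
A_{uv}(\br)=\frac{Z(\br+\bm1_u+\bm1_v)}{Z(\br)},\qquad t_{uv}(i)=1+\ind{i\in\{u,v\}}\frac{\eps L}{d_i}.
\]

\begin{lemma}\label{lem:ratio}
If $\br$ is admissible and $|\br|\ge L/2$, then $Z(\br)>0$ and $A_{uv}(\br)=|\br|+O(\eps L)$. If also $i\ne j$ and $\br'=\br-\bm1_i-\bm1_j\ge\bm0$, then
\begin{equation}\label{eq:lip}
|A_{uv}(\br)-A_{uv}(\br')|\lesssim t_{uv}(i)+t_{uv}(j).
\end{equation}
\end{lemma}

\begin{proof}
\emph{A lower bound.}
Let $G'\subseteq\Gamma$ have admissible degrees $\br$. Choose an oriented edge $xy$ of $G'$, disjoint from $\{u,v\}$, such that $ux,vy\in\Gamma\setminus G'$. Replace $xy$ by $ux$ and $vy$. By~\eqref{eq:host} and $J\le\eps L$, there are at least $|\br|-O(\eps L)$ choices. Each resulting graph arises at most $(r_u+1)(r_v+1)$ times, or $(r_u+1)(r_u+2)$ times if $u=v$. Hence
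\begin{equation}\label{eq:switch}
Z(\br+\bm1_u+\bm1_v)\ge(|\br|-O(\eps L))Z(\br).
\end{equation}
Now let $\br$ be admissible with $|\br|\ge L/8$. Take a maximal subgraph of $\Gamma$ with degrees $\br^0\le\br$. If $r^0_u<r_u$, then every vertex $v$ with $r_v^0<r_v$ is a neighbor of $u$ in this subgraph or lies outside $\Gamma(u)$. So $|\br-\br^0|\lesssim\eps L$. Repeated use of~\eqref{eq:switch}, starting from $\br^0$, gives
\begin{equation}\label{eq:Alow}
Z(\br)>0\quad\text{and}\quad A_{uv}(\br)\ge L/9\qquad\text{for }|\br|\ge L/8 .
\end{equation}

\emph{An exact recursion.}
Let $\Psi(\bm z)=\prod_{xy\in\Gamma}(1+z_xz_y)$, so that $Z(\br)=\partial^{\br}\Psi(\bm0)$. Let $\psi=\log\Psi$, and denote partial derivatives of $\Psi$ and $\psi$ by subscripts. Then $\psi_u=S-g_u$, where
\[
S=\sum_xz_x,\qquad g_u=\sum_{x\notin\Gamma(u)}z_x+\sum_{x\in\Gamma(u)}\frac{z_uz_x^2}{1+z_uz_x}.
\]
We have $\Psi_{uv}=\sum_xz_x\Psi_x+E_{uv}\Psi$, with
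\[
E_{uv}=\psi_u\psi_v+\psi_{uv}-\sum_xz_x\psi_x=g_ug_v-S(g_u+g_v)+\sum_xz_xg_x+\psi_{uv}.
\]
Write $E_{uv}[\mm]$ for the coefficient of $\bm z^{\mm}$. Applying $\partial^{\br}$ at $\bm0$ gives
\begin{equation}\label{eq:rec}
A_{uv}(\br)=|\br|+\sum_{\mm}E_{uv}[\mm]\,\omega_{\mm}(\br),\qquad
\omega_{\mm}(\br)=(\br)_{\mm}\frac{Z(\br-\mm)}{Z(\br)},
\end{equation}
where $\omega_{\mm}(\br)=0$ unless $\mm\le\br$. The monomials of $\psi$ are powers of $z_xz_y$ with $\min\{d_x,d_y\}\le K$. Thus only terms with $|\mm|$ even and $|\mm|\le4K+2\le5K$ contribute.

For a power series, put $\|\sum a_{\mm}\bm z^{\mm}\|=\sum|a_{\mm}|(4\bm d/\sqrt L)^{\mm}$. This norm is submultiplicative. Let $\cD_i=z_i\,\partial/\partial z_i$. Since $\|z_xz_y\|\le16\delta$ for $xy\in\Gamma$, summing geometric series and using~\eqref{eq:host} gives
\begin{gather*}
\|S\|=4\sqrt L,\qquad \|\cD_iS\|=4d_i/\sqrt L,\qquad \|g_u\|+\|\cD_ug_u\|\lesssim\eps\sqrt L,\\
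\|\cD_ig_u\|\lesssim d_i/\sqrt L\quad(i\ne u),\\
\|\psi_{uv}\|+\|\cD_u\psi_{uv}\|\lesssim d_{\max}\le\eps L,\qquad \|\cD_i\psi_{uv}\|\lesssim d_i\quad(i\notin\{u,v\}).
\end{gather*}
By the product rule,
\begin{equation}\label{eq:norm}
\|E_{uv}\|\lesssim\eps L,\qquad\|\cD_iE_{uv}\|\lesssim d_i\,t_{uv}(i).
\end{equation}
Let $|\br|\ge L/5$. The ratio $Z(\br-\mm)/Z(\br)$ is a telescoping product of $|\mm|/2$ factors $1/A_{xy}(\cdot)$, each at most $9/L$ by~\eqref{eq:Alow}. Hence $\omega_{\mm}(\br)\le(3\bm d/\sqrt L)^{\mm}$. Now~\eqref{eq:rec} and~\eqref{eq:norm} give $A_{uv}(\br)=|\br|+O(\eps L)$.

\emph{Contraction.}
Let $M(\ell)$ be the best constant in~\eqref{eq:lip} over all $u,v,i,j$ and all admissible $\br$ with $|\br|\ge\ell$. We have just shown that $M(L/4)\lesssim L$. Put $a=m_i/d_i+m_j/d_j$. Then $0\le(\br)_{\mm}-(\br')_{\mm}\le a\,\bm d^{\mm}$. Also, the sum of $t_{xy}(i)+t_{xy}(j)$ over the factors of the telescoping product is at most $|\mm|+\eps La$. We first change the falling factorial and then, if $\mm\le\br'$, the other factors one at a time. This gives
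\begin{equation}\label{eq:omega}
|\omega_{\mm}(\br)-\omega_{\mm}(\br')|\le\Big(\frac{3\bm d}{\sqrt L}\Big)^{\mm}\Big[a+\frac{9M(|\br|-|\mm|)}{L}\big(|\mm|+\eps La\big)\Big].
\end{equation}
Insert this in~\eqref{eq:rec}, and use~\eqref{eq:norm} and $|\mm|3^{|\mm|}\lesssim4^{|\mm|}$. We obtain
\[
M(\ell)\le O(1)+O(\eps)M(\ell-5K)\qquad\text{for }\ell\ge L/4+5K.
\]
Since $K^3\le L$, iterating $\lfloor L/(20K)\rfloor$ times shows that $M(L/2)=O(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
All residual vectors below have sum at least $2L/3$. Note that $\omega_{\mm}(\br)$ is the number of subgraphs of $\Gamma$ with degrees $\br-\mm$, divided by the number with degrees $\br$. For a set $B$ of at most three pairs, with degree vector $\bm h$ and vertex set $\alpha$, write $\omega_B=\omega_{\bm h}$. Lemma~\ref{lem:ratio} and~\eqref{eq:omega}, with $f=ij$, give
\begin{equation}\label{eq:omegaB}
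\omega_B(\br)=(1+O(\eps))(\br)_{\bm h}|\br|^{-|B|},\qquad|\omega_B(\br)-\omega_B(\br')|\lesssim\rho_BI(\alpha,f).
\end{equation}
First let $\Gamma$ consist of all light pairs. Then $\PP(X=x)$ is proportional to the number of subgraphs of $\Gamma$ whose degrees are the residual degrees of $x$. This number is positive. The odds in (i) equal $\omega_{\{e\}}(\br)$, and $|\br|=L-O(\eps L)$, which proves (i).

For (ii), delete $U\cup B$ from $\Gamma$. Then
\[
\PP_{x,U}(B\subseteq G)=\omega_B(\br)\Big/\sum_{B'\subseteq B}\omega_{B'}(\br),
\]
and the denominator is $1+O(\delta)$. Adding a core pair $f$ replaces $\br$ by $\br'$, so~\eqref{eq:omegaB} applies. If $f$ is light, delete $f$ from $\Gamma$ as well. The same formula, evaluated at $\br$ and at $\br'$, then gives the probability conditionally on $f\notin G$ and on $f\in G$. The probability under $\PP_{x,U}$ lies between these two values.
\end{proof}

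\subsection{The law of the core}
From now on, $\br$ denotes the residual degrees of $X$. For $u\in H$ and a core pair $e=uv$, put
\[
\zeta_u=\frac{d_u}{\max\{r_u,1\}},\qquad\zeta_e=\zeta_u\zeta_v,\qquad\eta_e=(1+\eps)\zeta_e^2-1,\qquad\tilde b_e=q_e(1-q_e).
\]
Let $\nabla_fF(x)=F(x+f)-F(x-f)$. If $x+f\notin\Omega$, then $\tilde b_f(x)=0$, and terms weighted by $\tilde b_f$ are omitted.

We have $0\le1-r_ur_v/(d_ud_v)\le\zeta_e-1$. So the odds of $e$ at $X$ are $\rho_e(1+O(\eps+\zeta_e-1))$. At $X$ and at $X\pm f$, the product of the residual degrees of $u$ and $v$ is at least $d_ud_v/\zeta_e-2d_{\max}$. So one plus the odds is $\gtrsim(1+\rho_e)/\zeta_e$ at each of these graphs. Since $b_e=\rho_e/(1+\rho_e)^2$, Lemma~\ref{lem:key}(i) gives
\begin{equation}\label{eq:q}
q_e\le2p_e,\qquad|\tilde b_e-b_e|\le|q_e-p_e|\lesssim\eta_eb_e,\qquad|\nabla_fq_e|\lesssim\zeta_e^2b_eI(e,f)\lesssim\eta_eb_e .
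\end{equation}
Below, $\chi$ denotes any product of a bounded number of the variables $\zeta_u$, possibly the empty product.

\begin{lemma}\label{lem:mom}
\leavevmode
\begin{enumerate}
\item Condition on the values of $X$ on a set $B$ of core pairs. If $B$ has degree $o(d_u)$ at each vertex $u$ occurring in $\chi$, then $\chi$ has conditional mean $1+o(1)$. If this degree condition holds at both ends of a core pair $e\notin B$, then $X_e$ has conditional mean $p_e+o(b_e)$.
\item If $Q$ is a polynomial of bounded degree with nonnegative coefficients, then
\[
\E[\chi Q(X)]=(1+o(1))\E Q(\xi),\qquad\E[\eta_e\chi Q(X)]=o(\E Q(\xi)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ count the core edges at $u$ outside $B$. Since $q_e\le2\rho_e$, conditionally we have $\E S\le2\eps d_u$ and $\PP(S\ge\ell)\le(2\eps d_u)^\ell/\ell!$. Thus $\PP(S\ge d_u/3)\le\me^{-d_u}$. Fix $k$. On the event $S<d_u/3$ we have $\zeta_u^k-1\lesssim S/d_u+o(1)$, and always $1\le\zeta_u\le d_u$. As $d_u>K$, the conditional mean of $\zeta_u^k$ is $1+o(1)$. H\"older's inequality and~\eqref{eq:q} now give (i).

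For a monomial, the first claim in (ii) follows from (i) by conditioning on its edges one at a time. Summing gives the claim for $Q$. The second claim follows because $\eta_e\chi=(1+\eps)\zeta_e^2\chi-\chi$.
\end{proof}

\begin{lemma}\label{lem:poin}
For every $F:\Omega\to\mathbb R$, we have $\Var F(X)\le2\sum_{e\text{ core}}\E[\tilde b_e(\nabla_eF)^2]$.
\end{lemma}

\begin{proof}
Let $m$ be the number of core pairs; the case $m=0$ is trivial. Consider the reversible chain that picks a uniform core pair $e$ and makes it present with probability $q_e$. Its Dirichlet form is $m^{-1}\sum_e\E[\tilde b_e(\nabla_eF)^2]$. Couple one step from $x-f$ and from $x+f$ by picking the same pair and coupling the updates optimally. By Lemma~\ref{lem:key}(i) and~\eqref{eq:Isum}, the expected Hamming distance afterwards is
\[
1-\frac1m+\frac1m\sum_{e\ne f}|\nabla_fq_e|\le1-\frac{1-O(\eps)}m\le1-\frac1{2m}.
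\]
The set $\Omega$ is closed under deleting edges, so its path metric is the Hamming distance. By path coupling, the same contraction factor holds for any two starting states. A contraction factor bounds the modulus of every nontrivial eigenvalue; see~\cite[Theorems~14.6 and~13.1]{LP} for these two facts. Hence the spectral gap is at least $1/(2m)$, which is the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pf1}
Write $T=T_H+W$, where $T_H$ counts the triangles of the core. We first show that $W$ is approximately Gaussian given $X$. We then approximate $\E[T\mid X]$ by a cubic polynomial and find its characteristic function.

Call a triple \emph{light} if it contains a light vertex and no vertex of degree one. Put
\[
\bar\lambda=\sum_{\alpha\text{ light}}\theta_\alpha,\qquad\gamma_H^2=\sum_{\alpha\subseteq H}\kappa_\alpha\prod_{e\subset\alpha}p_e .
\]
Light triples have $\kappa_\alpha=1-O(\delta)$. If $u$ is light, then $c_{uv}\le(K/L)\sum_wd_wp_{vw}\le KJ/L\le\delta$, because $p_{vw}\le1$ and $\sum_wp_{vw}\le d_{\max}$. Hence
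\begin{equation}\label{eq:split}
\gamma_n^2=(1+o(1))(\bar\lambda+\gamma_H^2),\qquad\sum_{e\text{ light}}b_ec_e^2\le3\delta\bar\lambda=o(\sigma^2).
\end{equation}
We will often use the bound
\begin{equation}\label{eq:budget}
\sum_eb_e(c_e+c_e^2)\lesssim\sigma^2 .
\end{equation}
It is clear for the terms with $c_e\ge1/16$. If $c_e<1/16$, then the other two sides $f,g$ of any $\alpha\supset e$ with $\theta_\alpha>0$ satisfy $p_fp_g\le1/2$. Thus $\kappa_\alpha\ge(1-p_e)/2$ and $b_ec_e\le2\sum_{\alpha\supset e}\theta_\alpha\kappa_\alpha$, which proves~\eqref{eq:budget}.

\subsection{Light triangles}
For a light triple $\alpha$, let $B_\alpha$ be its set of light pairs. Let $x_\alpha=x_e$ if $\alpha$ contains a core pair $e$, and $x_\alpha=1$ otherwise. Define
\[
\lambda(x)=\E[W\mid X=x]=\sum_{\alpha\text{ light}}x_\alpha\PP_x(B_\alpha\subseteq G),\qquad y_\alpha=x_\alpha\rho_{B_\alpha}.
\]
If $\alpha=uvw$ contains the core pair $uv$, then $y_\alpha\le Kx_{uv}d_ud_vd_w/L^2$. If it contains no core pair, then $y_\alpha\le K^2d_{\max}d_ud_vd_w/L^3$. Since $\sum_vx_{uv}d_v\le J$, every vertex $u$ and every pair $f$ satisfy
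\begin{equation}\label{eq:y}
\sum_{\alpha\ni u}y_\alpha\lesssim\frac{\delta d_u}K,\qquad S_f:=\sum_\alpha y_\alpha I(\alpha,f)\lesssim\delta .
\end{equation}
In the formula of Lemma~\ref{lem:key}(ii) for $\PP_X(B_\alpha\subseteq G)$, a light vertex $w$ contributes $d_w(d_w-1)$. A vertex $u\in H$ contributes $d_u^{h_u}(1+O(\eps+\zeta_u-1))$. Lemma~\ref{lem:mom}(ii) therefore gives
\begin{equation}\label{eq:Elambda}
\E\lambda(X)=(1+o(1))\bar\lambda,\qquad\E\sum_\alpha y_\alpha\lesssim\bar\lambda\lesssim\sigma^2 .
\end{equation}

\begin{lemma}\label{lem:light}
We have $\Var(W\mid X)=(1+O(\delta))\lambda(X)$. For each fixed real $t$,
\[
\E\big[\me^{\ii t(W-\lambda(X))/\sigma}\mid X\big]-\me^{-t^2\lambda(X)/(2\sigma^2)}\to0\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
Fix $x$ and write $\lambda=\lambda(x)$. Let $\cA$ be a set of at most $L/24$ light triples that are all triangles with positive $\PP_x$-probability. Put $U=\bigcup_{\alpha\in\cA}B_\alpha$. Let $V_\cA$ be the set of light vertices covered by $\cA$, and let $\mathrm{ov}(\cA)$ count the pairs of members of $\cA$ that share a light vertex. We claim that
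\begin{equation}\label{eq:palm}
\E_{x,U}W=|\cA|+\lambda+O\big(\delta|\cA|+\mathrm{ov}(\cA)\big).
\end{equation}
There are three kinds of light triangles to count.

First consider those that avoid $V_\cA$. They use no pair of $U$. By~\eqref{eq:y}, their expected number under $\PP_x$ is $\lambda-O(\delta|\cA|)$. By Lemma~\ref{lem:key}(ii), conditioning on one more pair $f\in U$ changes it by $O(S_f)=O(\delta)$.

Next consider the triangles $wuv$, for a given $w\in V_\cA$, that are not contained in $x\cup U$. Set $a_e=1$ on $x\cup U$, $a_e=\rho_e$ on the other light pairs, and $a_e=0$ elsewhere. Such a triangle has probability $O(a_{wu}a_{uv}a_{wv})$. Moreover, $\sum_ua_{wu}\le2K$ and $\sum_va_{uv}d_v\le J+Kd_{\max}$. If $wv\notin U$, then $a_{wv}\le Kd_v/L$, so these triangles contribute $O(\delta)$. The case $wu\notin U$ is symmetric. If $wu,wv\in U$, there are at most $K^2$ choices, each with $a_{uv}\le Kd_{\max}/L$. This again gives $O(\delta)$.

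Finally, consider a light triangle contained in $x\cup U$ that is not in $\cA$. Its two edges at a light vertex belong to two different members of $\cA$. These two members cover at most five vertices, so there are at most $10\,\mathrm{ov}(\cA)$ such triangles. This proves~\eqref{eq:palm}.

The case $|\cA|=1$ gives $\E_xW^2=\lambda(1+\lambda+O(\delta))$, which is the variance statement.

Now let $g(z)=\E_x(1+z)^W$ and $m=g'(z)/g(z)$, where $0<z\lesssim1/\sigma$. Sample $G$ from $\PP_x$ reweighted by $(1+z)^W$. Put each of its light triangles into $\cA$ independently with probability $z/(1+z)$. The pair $(G,\cA)$ has probability proportional to $\PP_x(G)z^{|\cA|}$. So given $\cA$, the graph has law $\PP_{x,U}$. In this experiment,
\[
\tilde\E[W-|\cA|]=m,\qquad\tilde\E|\cA|=zm,\qquad\tilde\E\,\mathrm{ov}(\cA)\le3K^2z\cdot zm,
\]
where the last bound holds because a light vertex lies in at most $K^2$ triangles. For the same reason $W,\lambda\le K^2n$. As $K^2z\to0$, a Chernoff bound shows that $|\cA|>L/24$ has probability at most $\me^{-n}$. Averaging~\eqref{eq:palm} thus yields $m=\lambda+o(zm)+o(1)$.

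If $\lambda\lesssim\sigma^2$, it follows that $m=\lambda+o(\sigma)$, and integration gives $\log g(z)=\lambda z+o(1)$. Take $1+z=\me^{t/\sigma}$. Along any sequence of cores with $\lambda/\sigma^2\to a<\infty$, we get
\[
\E_x\me^{t(W-\lambda)/\sigma}\to\me^{at^2/2}\qquad\text{for all }t\ge0.
\]
The variables $(W-\lambda)/\sigma$ are tight by the variance statement. Every subsequential limit has moment generating function $\me^{at^2/2}$ on $[0,\infty)$. By analyticity and continuity this extends to $\operatorname{Re}t\ge0$, so the limit is $\sqrt a\,\cN$. Since $\lambda(X)/\sigma^2$ is tight by~\eqref{eq:Elambda}, the lemma follows.
\end{proof}

\subsection{The contribution of the core}
In this subsection all pairs are core pairs. A few pairs may each carry a fixed fraction of the variance, and we set these aside. Fix $\vartheta\in(0,1]$ and let
\[
\cB=\{e:b_ec_e^2>\vartheta\sigma^2\},\qquad c'_e=c_e\ind{e\notin\cB}.
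\]
Then $|\cB|\le1/\vartheta$, every $e\in\cB$ has $c_e>K$, and $\cB$ is empty if $\vartheta=1$. Expanding in the variables $\bar X_e=X_e-p_e$ gives
\[
T_H=\text{const}+\sum_ec_e^H\bar X_e+P_2+P_3,\qquad c^H_{uv}=\sum_{w\in H\setminus\{u,v\}}p_{uw}p_{vw}\le2c_{uv},
\]
where $P_k$ is homogeneous of degree $k$. Define
\[
P=\sum_ec'_e\bar X_e+P_2+P_3,\qquad D_e=\nabla_eP,\qquad\phi_e=c'_e+\tfrac12\nabla_eP_2+\tfrac13\nabla_eP_3 .
\]
Euler's identity gives $P=\sum_e\bar X_e\phi_e$. Neither $\phi_e$ nor $q_e$ depends on $X_e$, so $\E[(X_e-q_e)\phi_eF]=\E[\tilde b_e\phi_e\nabla_eF]$ for every function $F$ of the core. Hence
\begin{equation}\label{eq:ibp}
\E[(P-\E P)F]=\sum_e\E[\tilde b_e\phi_e\nabla_eF]+\E[(R-\E R)F],\qquad R=\sum_e(q_e-p_e)\phi_e .
\end{equation}

For $e=uv$, let
\[
M_e=c_e+\sum_{w\in H\setminus e}(X_{uw}+p_{uw})(X_{vw}+p_{vw}).
\]
As polynomials in $X$, each of $D_e$, $\phi_e$, $\nabla_eP_2$ and $\nabla_eP_3$ has coefficients bounded in absolute value by those of $3M_e$. At $\xi$, the sum in $M_e$ has independent bounded terms and mean $O(c_e)$. Lemma~\ref{lem:mom}(ii) thus gives, for $k=1,2,3$,
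\begin{equation}\label{eq:M}
\E[\chi M_e^k]\lesssim c_e+c_e^k,\qquad\E[\eta_e\chi M_e^k]=o(c_e+c_e^k).
\end{equation}
At $\xi$, the variables $\nabla_eP_2$ and $\nabla_eP_3$ are centered and uncorrelated, and $\frac12(\nabla_eP_2)^2+\frac13(\nabla_eP_3)^2$ has mean
\[
a_e=\sum_{w\in H\setminus e}\Big(\tfrac12p_{uw}^2b_{vw}+\tfrac12p_{vw}^2b_{uw}+\tfrac13b_{uw}b_{vw}\Big)\lesssim c_e .
\]
A triple $\alpha$ with sides $e,f,g$ contributes
\[
b_eb_fb_g+p_e^2b_fb_g+b_ep_f^2b_g+b_eb_fp_g^2=\kappa_\alpha p_ep_fp_g
\]
to $\sum_eb_ea_e$. Therefore $\sum_eb_ea_e=\gamma_H^2$. Applying Lemma~\ref{lem:mom}(ii) to positive and negative coefficients separately, we find
\begin{equation}\label{eq:second}
\E[\phi_eD_e]=(c'_e)^2+a_e+o(c_e+c_e^2),\qquad\E[(\nabla_eP_2)^2+(\nabla_eP_3)^2]=O(c_e)+o(c_e^2).
\end{equation}
Finally, $\nabla_f\phi_e$ and $\nabla_fD_e$ vanish unless $e$ and $f$ are two sides of a triple. In that case, with $g$ the third side,
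\begin{equation}\label{eq:hess}
|\nabla_f\phi_e|,\ |\nabla_fD_e|\le X_g+p_g,\qquad\text{and}\qquad\sum_ep_e(X_g+p_g)\le2M_f,
\end{equation}
where the sum is over all such $e$.

\begin{lemma}\label{lem:poly}
We have $\Var\lambda(X)\lesssim\sigma^2$ and $\Var R=o(\sigma^2)$. Moreover,
\[
\Var\Big(\E[T\mid X]-P-\sum_{e\in\cB}c_e\bar X_e\Big)=o(\sigma^2),\qquad\Var P=\gamma_H^2+\sum_{e\notin\cB}b_ec_e^2+o(\sigma^2).
\]
\end{lemma}

\begin{proof}
Let $e=uv$. By Lemma~\ref{lem:key}(ii), the light triples containing $e$ contribute
\[
\sum_{w\notin H}\PP_{X+e}(uw,vw\in G)=(1+O(\eta_e))\sum_{w\notin H}\Big(1-\frac1{d_w}\Big)p_{uw}p_{vw}=c_e-c_e^H+O(\eta_ec_e)
\]
to $\nabla_e\lambda$, and the other triples contribute $O(S_e)$. Lemma~\ref{lem:mom} and~\eqref{eq:q} give $\sum_e\E[\tilde b_e\eta_e^2]c_e^2=o(\sigma^2)$. By~\eqref{eq:y} and~\eqref{eq:Isum},
\[
\sum_e\tilde b_eS_e^2\lesssim\delta\sum_\alpha y_\alpha\sum_e\rho_eI(\alpha,e)\lesssim\delta\sum_\alpha y_\alpha ,
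\]
which has mean $o(\sigma^2)$ by~\eqref{eq:Elambda}. Lemma~\ref{lem:poin} now shows that $\Var\lambda\lesssim\sigma^2$, and that $\lambda-\sum_e(c_e-c_e^H)\bar X_e$ has variance $o(\sigma^2)$. Up to a constant, this last variable equals $\E[T\mid X]-P-\sum_{e\in\cB}c_e\bar X_e$.

For $R$, the product rule together with~\eqref{eq:q} and~\eqref{eq:hess} gives
\[
|\nabla_fR|\lesssim\sum_e\zeta_e^2b_eI(e,f)M_e+\sum_e\eta_ep_e(X_g+p_g)=:R_f'+R_f'',
\]
where the second sum is as in~\eqref{eq:hess}. Use the Cauchy--Schwarz inequality, the bound $\tilde b_f\le2\rho_f$, and~\eqref{eq:Isum} twice. This gives
\[
\sum_f\tilde b_f(R'_f)^2\lesssim\eps\sum_f\rho_f\sum_e\zeta_e^4b_eI(e,f)M_e^2\lesssim\eps^2\sum_e\zeta_e^4b_eM_e^2 .
\]
By~\eqref{eq:M} and~\eqref{eq:budget}, the mean is $o(\sigma^2)$. Next, expand $(R_f'')^2$ and apply Lemma~\ref{lem:mom}(ii) to each term. We get $\E[\tilde b_f(R_f'')^2]=o(b_f(c_f+c_f^2))$. Hence $\Var R=o(\sigma^2)$ by Lemma~\ref{lem:poin} and~\eqref{eq:budget}.

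Lemma~\ref{lem:poin} and~\eqref{eq:M} also give $\Var P\lesssim\sigma^2$. Take $F=P$ in~\eqref{eq:ibp}. The term with $R$ is $o(\sigma^2)$, and by~\eqref{eq:M} so is the cost of replacing $\tilde b_e$ by $b_e$. Now~\eqref{eq:second} gives the formula for $\Var P$.
\end{proof}

\begin{lemma}\label{lem:core}
For each fixed real $t$,
\[
\E\,\me^{\ii t(\E[T\mid X]-\E T)/\sigma}=\me^{-t^2\gamma_H^2/(2\sigma^2)}\prod_{e\text{ core}}\E\,\me^{\ii tc_e(\xi_e-p_e)/\sigma}+o(1).
\]
\end{lemma}

\begin{proof}
We may take $t>0$ and $\vartheta t^2\le1/2$. Implicit constants in this proof may depend on $t$ but not on $\vartheta$. For $0\le s\le t/\sigma$, put
\begin{gather*}
F_s=\exp\Big(\ii s(P-\E P)+\frac{\ii t}\sigma\sum_{e\in\cB}c_e\bar X_e\Big),\qquad\varphi(s)=\E F_s,\\
\varphi^*(s)=\me^{-s^2\gamma_H^2/2}\prod_{e\notin\cB}\E\,\me^{\ii sc_e(\xi_e-p_e)}.
\end{gather*}
Lemma~\ref{lem:mom}(i) gives $c_e\E\bar X_e=o(b_ec_e)=o(\sigma)$. So by Lemma~\ref{lem:poly}, the left side in the statement equals $\varphi(t/\sigma)+o(1)$. Lemma~\ref{lem:mom}(i) also gives $\varphi(0)=\prod_{e\in\cB}\E\,\me^{\ii tc_e(\xi_e-p_e)/\sigma}+o(1)$. As $\vartheta$ can be taken arbitrarily small, it suffices to prove that
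\begin{equation}\label{eq:goal}
\varphi(t/\sigma)=\varphi(0)\varphi^*(t/\sigma)+O(\sqrt\vartheta)+o(1).
\end{equation}

Apply~\eqref{eq:ibp} to $F_s$. By~\eqref{eq:second} and the Cauchy--Schwarz inequality, each $e\in\cB$ contributes at most $2\E[\tilde b_e|\phi_e|]=o(b_ec_e)=o(\sigma)$. For $e\notin\cB$ we have $\nabla_eF_s=F_s\,\Theta(X_e,D_e)$, where
\[
\Theta(0,D)=\me^{\ii sD}-1,\qquad\Theta(1,D)=1-\me^{-\ii sD}.
\]
Since $|\Theta(X_e,D)|\le s|D|$, replacing $\tilde b_e$ by $b_e$ costs $o(\sigma)$ in total, by~\eqref{eq:M}. Thus
\begin{equation}\label{eq:ode}
\varphi'(s)=\ii\,\E[F_s\Xi]+o(\sigma),\qquad\Xi=\sum_{e\notin\cB}b_e\phi_e\Theta(X_e,D_e).
\end{equation}
Direct differentiation gives $(\varphi^*)'=\ii\,\Xi^*\varphi^*$, with
\[
\Xi^*=\ii s\gamma_H^2+\sum_{e\notin\cB}b_ec_e\Theta_e^*,\qquad\Theta^*_e=\frac{\me^{\ii sc_e}-1}{1-p_e+p_e\me^{\ii sc_e}}.
\]
The denominator has squared modulus at least $1-b_es^2c_e^2\ge1/2$. Hence $|\Xi^*|\lesssim\sigma$, and checking the two values of $X_e$ gives
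\begin{equation}\label{eq:Theta}
|\Theta(X_e,c_e)-\Theta_e^*|\le2|\bar X_e|s^2c_e^2 .
\end{equation}
We claim that
\begin{equation}\label{eq:Xi}
\E|\Xi-\Xi^*|\lesssim(\sqrt\vartheta+o(1))\sigma .
\end{equation}
Given this,~\eqref{eq:ode} becomes $\varphi'=\ii\,\Xi^*\varphi+O((\sqrt\vartheta+o(1))\sigma)$. Gr\"onwall's inequality on $[0,t/\sigma]$ then yields~\eqref{eq:goal}.

To prove~\eqref{eq:Xi}, first consider the pairs $e\notin\cB$ with $c_e>K$. By~\eqref{eq:second}, both $\phi_e$ and $D_e$ are within $o(c_e)$ of $c_e$ in $L^2$. Replacing them by $c_e$ changes $\Xi$ by $o(s\sum_eb_ec_e^2)=o(\sigma)$ in $L^1$. By~\eqref{eq:Theta} and $\E|\bar X_e|\le3b_e$, replacing $\Theta(X_e,c_e)$ by $\Theta^*_e$ then costs at most
\[
6s^2\sum_{e\notin\cB}b_e^2c_e^3\le6t^2\max_{e\notin\cB}b_ec_e\le6t^2\sqrt\vartheta\,\sigma .
\]
All pairs with $c_e>K$, including those of $\cB$, contribute $O(s\sigma^2/K)=o(\sigma)$ to $s\gamma_H^2=s\sum_eb_ea_e$.

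Now consider the pairs with $c_e\le K$. Use $\Theta(X_e,D_e)=\ii sD_e+O(s^2M_e^2)$ and $\Theta^*_e=\ii sc_e+O(s^2c_e^2)$. Since $\E M_e^3\lesssim K(c_e+c_e^2)$, the resulting errors total $O(K)=o(\sigma)$. By~\eqref{eq:second}, it remains to show that
\[
\Sigma=\sum_{e:\,c_e\le K}b_e\phi_eD_e\qquad\text{satisfies}\qquad\E|\Sigma-\E\Sigma|=o(\sigma^2).
\]
Form $\hat\Sigma$ by replacing each $\phi_e$ and $D_e$ by the nearest point of $[-K^2,K^2]$. Then
\[
\E|\Sigma-\hat\Sigma|\lesssim K^{-2}\sum_{e:\,c_e\le K}b_e\E M_e^3\lesssim\sigma^2/K .
\]
By~\eqref{eq:hess}, $|\nabla_f\hat\Sigma|\lesssim K^2M_f$. So Lemma~\ref{lem:poin} gives $\Var\hat\Sigma\lesssim K^4\sigma^2=o(\sigma^4)$, which completes the proof of~\eqref{eq:Xi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The formula for $\E T$ follows from~\eqref{eq:Elambda} and from Lemma~\ref{lem:mom}(ii) applied to $T_H$. By Lemma~\ref{lem:light} and Lemma~\ref{lem:poly} with $\vartheta=1$,
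\[
\Var T=\E\Var(W\mid X)+\Var\E[T\mid X]=\bar\lambda+\gamma_H^2+\sum_{e\text{ core}}b_ec_e^2+o(\sigma^2).
\]
Together with~\eqref{eq:split}, this proves (i).

By~\eqref{eq:Elambda} and Lemma~\ref{lem:poly}, $(\lambda(X)-\bar\lambda)/\sigma^2\to0$ in probability. Condition on $X$, and apply Lemmas~\ref{lem:light} and~\ref{lem:core} and then~\eqref{eq:split}. We get
\[
\E\,\me^{\ii t(T-\E T)/\sigma}=\me^{-t^2\bar\lambda/(2\sigma^2)}\,\E\,\me^{\ii t(\E[T\mid X]-\E T)/\sigma}+o(1)=\E\,\me^{\ii tY_n/\sigma}+o(1).
\]
Both $(T-\E T)/\sigma$ and $Y_n/\sigma$ are bounded in $L^2$. So every subsequence has a further subsequence along which both converge to the same law, weakly and hence in $d_{\rm W}$. This proves (ii).

It suffices to prove (iii) for $Y_n/\sigma$. Split the Gaussian term into $n$ independent terms of equal variance. Then~\eqref{eq:lind} is equivalent to Lindeberg's condition, so it is sufficient. By Feller's converse it is also necessary, provided that convergence to $\cN$ forces $\max_eb_ec_e^2=o(\sigma^2)$. Suppose instead that, along a subsequence, one Bernoulli summand of $Y_n/\sigma$ has variance tending to $a>0$. Pass to a subsequence on which this summand and the remainder both converge in distribution. By Cram\'er's decomposition theorem, both limits are normal or constant. Their variances are at most $a$ and $1-a$ and sum to $1$. So the two-valued summand has a nondegenerate normal limit, which is impossible.
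\end{proof}

\section{Proof of Theorem~\ref{thm:llt}}\label{sec:pf2}
Throughout this section Assumption~\ref{ass:pl} holds, $N=n^{(3-\tau)/2}$ and $x_u=d_u/\sqrt L$. We first evaluate $\sigma_n$. We then use independent switchings to bound the characteristic function of $T$ on all of $[-\pi,\pi]$.

\begin{lemma}\label{lem:const}
We have $\sigma_n^2\sim VN^4$, and~\eqref{eq:lind} holds.
\end{lemma}

\begin{proof}
On compact subsets of $(0,\infty)$, the measure with mass $1/N$ at each $x_u$ converges to $ax^{-\tau}\dd x$, where $a=C(\tau-1)\mu^{(1-\tau)/2}$. It gives $[x,2x]$ mass $O(x^{1-\tau})$, uniformly in $x>0$. Put $\beta=\tau-2$ and $A=\int_0^\infty z^{-\beta}(1+z)^{-1}\dd z=\pi/\sin(\pi\tau)$. Partial fractions give
\[
c(x,y):=\int_0^\infty\frac{xz}{1+xz}\,\frac{yz}{1+yz}\,z^{-\tau}\dd z=Axy\,\frac{x^\beta-y^\beta}{x-y}.
\]
Substitute $x=\sqrt w\,\me^h$ and $y=\sqrt w\,\me^{-h}$, so that $\dd x\,\dd y=\dd w\,\dd h$. Then
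\[
I_k:=\int_0^\infty\!\!\int_0^\infty\frac{(xy)^{1-\tau}c(x,y)^k}{(1+xy)^2}\,\dd x\,\dd y
=A^k\int_0^\infty\frac{w^{(k-2)(\tau-1)/2}}{(1+w)^2}\,\dd w\int_{-\infty}^\infty\Big(\frac{\sinh\beta h}{\sinh h}\Big)^k\dd h,
\]
which is finite for $k=1,2,3$. For these $k$ we claim that
\begin{equation}\label{eq:Ik}
N^{-k-2}\sum_eb_ec_e^k\to\tfrac12a^{k+2}I_k .
\end{equation}
Expand the left side as a sum over $k+2$ vertices. When all their values $x_u$ lie in a fixed interval $[2^{-j},2^j]$, the factors $1-1/d_u$ and the exclusion of coinciding vertices are negligible. This part converges to the corresponding integral. Elsewhere, dropping these factors and exclusions gives an upper bound. The summand then changes by a bounded factor when a variable changes by a factor of at most two. By the bound on dyadic intervals, the rest of the sum is at most a constant times the rest of the integral. Letting $j\to\infty$ proves~\eqref{eq:Ik}.

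Using $\sinh^{-2}h=4\sum_{j\ge1}j\me^{-2jh}$ for $h>0$, we find
\[
\int_{-\infty}^\infty\frac{\sinh^2\beta h}{\sinh^2h}\,\dd h=\sum_{j\ge1}\frac{2\beta^2}{j^2-\beta^2}=1-\pi\beta\cot(\pi\beta).
\]
Thus $\frac12a^4I_2=V$. Since $\kappa_\alpha\le\sum_{e\subset\alpha}(1-p_e)$, we have $\gamma_n^2\le\sum_eb_ec_e\lesssim N^3$. Hence $\sigma_n^2\sim VN^4$. Finally, $\sum_eb_ec_e^3\lesssim N^5=o(\sigma_n^3)$, which implies~\eqref{eq:lind}.
\end{proof}

In particular $\sigma_n\to\infty$, so Theorem~\ref{thm:main} and the results of Section~\ref{sec:con} apply.

\begin{lemma}\label{lem:cf}
There is a constant $a>0$ such that, for $|s|\le\pi$,
\[
|\E\,\me^{\ii sT}|\lesssim\me^{-as^2N^4}+|s|N^{3/2}\ind{|s|\le N^{-1.8}}+N^{-3}.
\]
\end{lemma}

\begin{proof}
In this proof, $a$ denotes a positive constant that may change from line to line.

\emph{Independent switchings.}
Fix a small constant $\vartheta>0$ and let $m=\lfloor\vartheta N\rfloor$. For $i,j,k\le m$, choose distinct vertices $u_i,v_j,w_k$ with $x$-values in $[1,2]$, and $u_i',u_i'',v_j',w_k'$ with $x$-values in $[\vartheta,2\vartheta]$. At least $a_0N$ further vertices have $x$-values in $[1,2]$, where $a_0>0$ does not depend on $\vartheta$. Define \emph{squares} of the first and second kind,
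\[
Q_{ij}=\{u_i,u_i'\}\times\{v_j,v_j'\},\qquad Q'_{ik}=\{u_i,u_i''\}\times\{w_k,w_k'\}.
\]
Each is a set of four pairs, and no pair lies in two squares. A square is \emph{active} if its intersection with $G$ is one of its two perfect matchings. Switching an active square to its other matching preserves all degrees and the set of active squares. These switchings partition the graphs into classes. Given the class of $G$, the indicators
\[
\omega_{ij}=\ind{u_iv_j\in G},\qquad\omega'_{ik}=\ind{u_iw_k\in G},
\]
indexed by the active squares, are independent fair bits.

The union of the squares is bipartite, so a triangle uses at most two of their pairs. Hence, on a class, $T$ is a polynomial of degree at most two in the bits. Its quadratic coefficients are bounded, and vanish unless the two squares share a vertex. The squares $Q_{ij}$ and $Q'_{i'k}$ share a vertex only if $i=i'$, and then share only $u_i$. The coefficient of $\omega_{ij}\omega'_{ik}$ is therefore
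\[
\beta_{jk}=\ind{v_jw_k\in G}-\ind{v_j'w_k\in G}-\ind{v_jw_k'\in G}+\ind{v_j'w_k'\in G},
\]
which is constant on the class.

\emph{Good classes.}
Let $m_1=\lfloor N^{0.9}\rfloor$. We claim that, for suitable constants $a_1\in(0,1)$ and $C_1$, the class of $G$ has the following properties with probability $1-O(\me^{-aN})$.
\begin{enumerate}[label=(\alph*)]
\item For each $i$, at least $a_1N$ squares $Q_{ij}$ are active. At least $a_1m_1^2$ squares $Q_{ij}$ with $i,j\le m_1$ are active.
\item For all $i,j$, there are at least $a_1N$ indices $k$ such that $Q'_{ik}$ is active and $\beta_{jk}=1$.
\item Changing any bit $\omega_{ij}$ from $0$ to $1$ increases $T$ by an amount in $[a_1N,C_1N]$, whatever the values of the other bits.
\end{enumerate}
There are $O(N)=o(\sqrt n)$ vertices with $x$-values in $[\vartheta,2]$, and they lie in $H$ because $K^3\le L$. Reveal the pairs among them in any fixed order. By Lemma~\ref{lem:mom}(i), each is present with conditional probability $p_e+o(1)$, which is bounded away from $0$ and $1$. Each count in (a) and (b) is a sum of indicators determined by disjoint sets of at most eight such pairs. It thus dominates a binomial variable with constant success probability. Chernoff bounds and a union bound give (a) and (b). In the same way, all pairs $u_iv_j$ have at least $a_0N/5$ common neighbors, since $p_e\ge1/2$ when both $x$-values are at least $1$.

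For upper bounds on common neighbors, let $B$ be any set of $o(L)$ pairs. Then $\PP(B\subseteq G)\le\prod_{e\in B}2p_e$: use~\eqref{eq:q} for the core pairs, and then Lemma~\ref{lem:key}(ii) for the light pairs one at a time. If $x_v\le2$, then
\[
\sum_wp_{uw}p_{vw}\le x_u\sum_wx_w\min\{1,2x_w\}\lesssim x_uN.
\]
So for $\ell=O(N)$, the vertices $u,v$ have at least $\ell$ common neighbors with probability at most $O(x_uN)^\ell/\ell!$. Outside an event of probability $O(\me^{-aN})$, each pair $u_iv_j$ therefore has $O(N)$ common neighbors, and each of the other three pairs of $Q_{ij}$ has $O(\vartheta N)$. The constants in these two counts do not depend on $\vartheta$. Within a class, each count varies by at most $7m$. Up to $O(1)$, the increase in (c) is the sum of the counts for $u_iv_j$ and $u_i'v_j'$, minus those for $u_iv_j'$ and $u_i'v_j$. This proves (c) when $\vartheta$ is small enough.

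It now suffices to prove the bound of the lemma for the conditional characteristic function $\varphi(s)$ of $T$ on a class satisfying (a)--(c).

\emph{Small frequencies.}
Let $|s|\le N^{-1.4}$ and $\ell\in\{m,m_1\}$. Condition on all bits except the $\omega_{ij}$ with $i,j\le\ell$. In terms of the signs $2\omega_{ij}-1$, write $T=\text{const}+\Lambda_1+\Lambda_2$, with $\Lambda_1$ linear and $\Lambda_2$ quadratic. By (a) and (c), $\Lambda_1$ has at least $a\ell^2$ coefficients, all of order $N$. The form $\Lambda_2$ has $O(\ell^3)$ nonzero coefficients, all bounded.

Bonami's inequality~\cite[Theorem~9.21]{OD} states that $\|f\|_k\le(k-1)\|f\|_2$ for $k\ge2$ and every quadratic polynomial $f$ in independent uniform signs. Hence $\E|\Lambda_2|^k\lesssim\ell^{3k/2}$ for each fixed $k\ge1$. Replace $\me^{\ii s\Lambda_2}$ by its Taylor polynomial of degree $k-1$. In the signs, this polynomial has bounded degree, and the absolute values of its coefficients sum to $O(N^{3(k-1)})$. The mean of $\me^{\ii s\Lambda_1}$ times any one monomial factorizes, with a cosine factor for each sign outside the monomial. It therefore has modulus at most $\me^{-as^2N^2\ell^2}$. Thus
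\[
|\varphi(s)|\lesssim N^{3(k-1)}\me^{-as^2N^2\ell^2}+(|s|\ell^{3/2})^k .
\]
For $|s|\le N^{-1.8}$, take $\ell=m$ and $k=1$. For $N^{-1.8}<|s|\le N^{-1.4}$, take $\ell=m_1$ and $k=60$, which gives $|\varphi(s)|\lesssim N^{-3}$.

\emph{Large frequencies.}
Let $N^{-1.4}<|s|\le\pi$. Let $\omega''$ be an independent copy of $\omega'$, and put $S_{ij}=\sum_k\beta_{jk}(\omega'_{ik}-\omega''_{ik})$. Here and below, sums and products run over active squares. By the Cauchy--Schwarz inequality,
\[
|\varphi(s)|^2\le\E_\omega\big|\E_{\omega'}\me^{\ii sT}\big|^2\le\E_{\omega',\omega''}\Big|\E_\omega\,\me^{\ii s\sum_{i,j}\omega_{ij}S_{ij}}\Big|=\prod_{i\le m}\E\prod_j|\cos(sS_{ij}/2)| .
\]
Let $\ell\ge1$ be an integer with $2\ell\le a_1N$. Let $B+\ell$ be binomial with parameters $2\ell$ and $1/2$, so that $\cos^{2\ell}(y/2)=\E\,\me^{\ii yB}$. For each $i$, keep $2\ell$ of the factors, which is possible by (a). H\"older's inequality and then (b) give
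\begin{align*}
\E\prod_j|\cos(sS_{ij}/2)|&\le\max_j\E\cos^{2\ell}(sS_{ij}/2)\\
&=\max_j\E\prod_k\cos^2(sB\beta_{jk}/2)\le\E|\cos(sB/2)|^{2a_1N}.
\end{align*}
If $|s|\ge N^{-1/2}$, take $\ell=1$. Then $|B|=1$ with probability $1/2$, so the last mean is at most $1-a$. Otherwise take $\ell=\lfloor a_1N/2\rfloor$. The event $\sqrt\ell/2\le|B|\le\sqrt\ell$ has probability bounded below. On this event $|sB|\le1$, and
\[
|\cos(sB/2)|^{2a_1N}\le\me^{-as^2N^2}\le\me^{-aN^{-0.8}}.
\]
In both cases, each $i$ contributes a factor of at most $1-aN^{-0.8}$. Hence $|\varphi(s)|^2\le\me^{-aN^{0.2}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:llt}]
Lemma~\ref{lem:const} and Theorem~\ref{thm:main} give the variance, and show that $(T-\E T)/\sigma_n$ converges in distribution to $\cN$. By Fourier inversion, the supremum in~\eqref{eq:llt} is at most
\[
\int_{|t|\le\pi\sigma_n}\big|\E\,\me^{\ii t(T-\E T)/\sigma_n}-\me^{-t^2/2}\big|\,\dd t+o(1).
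\]
For fixed $M$, the integral over $|t|\le M$ tends to zero. By Lemma~\ref{lem:cf} and $\sigma_n=\Theta(N^2)$, the rest is at most a constant times
\[
\int_M^\infty\me^{-at^2}\dd t+N^{-0.1}+N^{-1},
\]
for some $a>0$. Letting $n\to\infty$ and then $M\to\infty$ completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conc}
For uniformly integrable degrees with $\sigma_n\to\infty$, the triangle count fluctuates like the explicit sum $Y_n$ of independent variables. The limit is normal exactly when the pairs that carry a number of triangles of order $\sigma_n$ or more contribute a vanishing share of the variance. For power laws with $\tau\in(2,3)$, the normal approximation holds for individual values of the count.

Three questions remain open here. We have not found an explicit centering that is accurate to $o(\sigma_n)$. The local limit theorem is proved only for power laws, and it is natural to ask which other degree sequences satisfy it. Finally, Lemmas~\ref{lem:key} and~\ref{lem:poin} do not refer to triangles, so they may be useful for other subgraph counts and for the local clustering coefficient studied in~\cite{GHSS}.

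\end{document}
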